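\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\fb}{\mathfrak b}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\newtheorem{conc}[thm]{Conclusion}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\begin{document}

\title{Direct limits of finite and infinite direct sums \\
of copies of a module}
\author{Claude}
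\date{Autonomous unpublished manuscript}

\begin{abstract}
 We show that a direct limit of infinite direct sums of copies of
a module $M$ need not be a direct limit of finite ones, nor even
a direct summand of such a limit.
 This answers in the negative the question of Positselski,
P\v r\'\i hoda, and Trlifaj whether
$\varinjlim\add M=\varinjlim\Add M$ for every module~$M$.
 The counterexamples resemble the Roelcke--Dierolf construction
of complete topological groups with incomplete quotients.
 The equality fails for an abelian group of cardinality~$\aleph_1$, and
for a countably generated module over a suitable ring, but it holds
for all countable modules.
 For limits of sequences of copies of $M^{(\omega)}$, the least number
of generators of a counterexample is the bounding number~$\fb$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 An infinite direct sum is the direct limit of its finite subsums.
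 One may expect, therefore, that a direct limit of infinite direct sums
of copies of a module can be rewritten as a direct limit of finite ones.
 In this paper we show that it cannot, and find out how large the module
has to be for things to go wrong.

 Let $M$ be a left module over an associative ring~$A$.
 The class of all direct summands of direct sums of copies of $M$ is
denoted by $\Add M$, and the class of all direct summands of finite
direct sums of copies of $M$ by $\add M$.
 For a class of modules~$\mathsf C$, the class $\varinjlim\mathsf C$
consists of the direct limits of diagrams in $\mathsf C$ indexed by
directed posets.
 When $M=A$, both $\varinjlim\add M$ and $\varinjlim\Add M$ are the class
of flat modules, by the theorem of Govorov and Lazard~\cite{Gov,Laz}.
 The case of a finitely presented module $M$ is covered by Lenzing's
theory~\cite{Len}.

 Arbitrary modules $M$ were studied by Positselski, P\v r\'\i hoda, and
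Trlifaj~\cite{PPT}.
 They described $\varinjlim\add M$ as the class of all tensor products
$F\ot_SM$, where $F$ is a flat module over the ring $S=\End_A(M)$, and
gave a parallel description of $\varinjlim\Add M$ in terms of
contramodules over~$S$.
 They proved the equality
\begin{equation} \label{main-equality}
 \varinjlim\add M=\varinjlim\Add M
\end{equation}
for pure projective modules and for several other classes of modules.
 Whether it holds for all $M$ is the open problem singled out in
the abstract of~\cite{PPT}.
 We are not aware of a later solution.

 The difficulty is a topological one.
 A morphism $M^{(X)}\rarrow M^{(Y)}$ is a matrix over~$S$.
 Its columns need not be finite; they only converge to zero in
the finite topology of~$S$.
 To prove~\eqref{main-equality}, one would like to truncate all
the columns in a direct system at once, in such a way that the errors
die out in the limit.

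 The obstruction which we use resembles a construction of
Roelcke and Dierolf~\cite[Proposition~11.1]{RD},
\cite[Theorem~4.1.48]{AGM}.
 It is the main tool in Positselski's paper~\cite{Pos}, where it serves
to show that complete topological vector spaces with linear topology do
not form a quasi-abelian category, and that zero-convergent families
cannot be lifted along open surjections.
 One takes the direct sum of infinitely many copies of a topological
group $Q$, with a variant of the box topology.
 A diagonal argument shows that any element of the completion involves
only finitely many copies, so the direct sum is complete.
 The summation map onto $Q$ is nevertheless open, because a whole copy
of $Q$ remains after any finite number of them has been discarded.

 We take infinitely many copies of one zero-convergent column, separate
them by a box topology, and let the transition maps of a direct system
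sum them up.
 The diagonal argument shows that any attempt to truncate leaves one
of the copies untouched.
 This copy is then too large to pass through a finite direct sum.

 The outcome is that \emph{the equality~\eqref{main-equality} is false
in general}.
 It fails for a torsion-free abelian group of cardinality~$\aleph_1$,
for a module of dimension~$\aleph_1$ over a five-dimensional hereditary
algebra over any field, and for a countably generated module over
a suitable ring.
 In the latter two cases, there is a module in $\varinjlim\Add M$ which
is not even a direct summand of a module from $\varinjlim\add M$.
 Nor does it help to allow direct sums of fewer than~$\kappa$ copies,
for any fixed cardinal~$\kappa$.

 The cardinality $\aleph_1$ cannot be lowered: we prove that
\emph{the equality~\eqref{main-equality} holds for every countable
module}.
 If one is only interested in direct limits of sequences
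$M^{(\omega)}\rarrow M^{(\omega)}\rarrow\dotsb$, then the least number
of generators of a counterexample $M$ is exactly the bounding
number~$\fb$.
 All these results are proved in ZFC\@.

 The nearest earlier counterexample known to us
is~\cite[Example~10.2]{PPT}, a flat contramodule which is not a direct
limit of projective ones.
 It concerns a different gap; see Remark~\ref{contra-remark}.
 Our module $M$ is a direct sum of cyclic discrete modules over
a topological ring, in the spirit of the realization of topological
rings as endomorphism rings by Positselski and
\v S\v tov\'\i\v cek~\cite{PS}.
 The full embeddings used for changing the ring are variations on those
of Brenner and Butler~\cite{BB}, Corner~\cite{Cor}, and
Brenner~\cite{Bre}.

 The paper is arranged as follows.
 The diagonal argument is recalled in Section~\ref{box-secn}.
 The module and the direct system are constructed in
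Section~\ref{construction-secn}, and the main theorem about them is
proved in Section~\ref{main-secn}.
 We pass to free algebras, finite-dimensional algebras, and abelian
groups in Section~\ref{rings-secn}.
 The positive results occupy Sections~\ref{bounding-secn}
and~\ref{countable-secn}.
 A summary is given in Conclusion~\ref{final-conclusion}.

\Section{Direct Sums in Box Topologies} \label{box-secn}

 Let $(Q_\alpha)_{\alpha\in\Omega}$ be separated topological abelian
groups in which open subgroups form a base of neighborhoods of zero.
 The \emph{box topology} on $\prod_\alpha Q_\alpha$ has the subgroups
$\prod_\alpha U_\alpha$, with $U_\alpha\subset Q_\alpha$ open, as a base
of neighborhoods of zero.
 The completeness of the Roelcke--Dierolf group rests on the following
fact; see~\cite[Proposition~4.1.46]{AGM} or~\cite[Lemma~2.3]{Pos}.

\begin{lem} \label{closed-lemma}
 The direct sum\/ $\bigoplus_\alpha Q_\alpha$ is closed in the box
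topology of\/ $\prod_\alpha Q_\alpha$.
\end{lem}

\begin{proof}
 Suppose that $h=(h_\alpha)$ has infinitely many nonzero components.
 Choose open subgroups $U_\alpha$ such that $h_\alpha\notin U_\alpha$
whenever $h_\alpha\ne0$.
 Then the coset $h+\prod_\alpha U_\alpha$ does not meet the direct sum.
\end{proof}

 Let $\Omega$ and $J$ be infinite sets.
 The subsets $\{\alpha\}\times J$ of $\Omega\times J$ will be called
the \emph{rows}.
 A subset $T\subset\Omega\times J$ is \emph{row-finite} if it has
a finite intersection with every row.

 Let $Q$ be a discrete abelian group, and put $Q_\alpha=Q^J$ with
the product topology.
 The elements of $\prod_\alpha Q_\alpha$ are the functions
$h\colon\Omega\times J\rarrow Q$.
 A basic open subgroup in the box topology consists of the functions
vanishing on a given row-finite set.
 So Lemma~\ref{closed-lemma} tells us that a function which has finite
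support on every row-finite set vanishes on all but finitely many rows.

 One row will be enough for our purposes, and this allows us to
economize on the open subgroups.
 Let us say that a collection $\cT$ of nonempty row-finite sets is
\emph{sufficient} if the graph of every map $\Omega\rarrow J$ has
an infinite intersection with some $T\in\cT$.

\begin{lem} \label{zero-row-lemma}
 Let $\cT$ be a sufficient collection, and let
$h\colon\Omega\times J\rarrow Q$ be a function whose restriction to
every $T\in\cT$ has finite support.
 Then there is $\alpha\in\Omega$ such that $h(\alpha,j)=0$ for all
$j\in J$.
\end{lem}

\begin{proof}
 Otherwise the support of~$h$ contains the graph of a map
$\Omega\rarrow J$, and so has an infinite intersection with some
$T\in\cT$.
\end{proof}

 The \emph{bounding number}~$\fb$ is the least cardinality of a set $G$
of functions $\omega\rarrow\omega$ which is \emph{unbounded}, in
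the sense that for every $z\colon\omega\rarrow\omega$ there is $g\in G$
with $g(n)>z(n)$ for infinitely many~$n$.
 One has $\aleph_1\le\fb\le2^{\aleph_0}$, and the equality
$\fb=\aleph_1$ is independent of ZFC; see~\cite{Bla}.

\begin{exs} \label{sufficient-examples}
 (1)~For any $\Omega$ and $J$, the collection of all nonempty row-finite
sets is sufficient.
 It corresponds to the full box topology.

 (2)~Let $\Omega=J=\omega$, and let $G$ be an unbounded set of
cardinality~$\fb$.
 Then the sets $\{(n,j)\mid j\le g(n)\}$, where $g\in G$, form
a sufficient collection of cardinality~$\fb$.

 (3)~Let $\Omega=\omega_1$ and $J=\omega$.
 The countable collection of the sets $\Omega\times\{0,\dots,m\}$,
where $m\in\omega$, is sufficient.
 Indeed, any map $\omega_1\rarrow\omega$ is constant on an infinite set.
\end{exs}

\Section{The Module and the Direct System} \label{construction-secn}

 In this section and the next one, we fix a nonzero commutative
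ring~$k$, infinite sets $\Omega$ and $J$, and a sufficient
collection~$\cT$.

 Our module will be a representation of a quiver~$\Gamma$.
 A representation $Y$ consists of $k$-modules $Y(x)$, one for each
vertex~$x$, and of linear maps corresponding to the arrows.
 We denote these maps by the same letters as the arrows.
 Let $A_\Gamma$ be the path algebra of $\Gamma$ over~$k$ with a unit
adjoined.
 The rule $Y\longmapsto\bigoplus_xY(x)$ identifies the representations
with a full subcategory of $A_\Gamma$-modules closed under colimits and
direct summands.
 So the classes we are interested in are the same in the two categories.

 We begin with a list of free $k$-modules.
 Each of them carries linear operators $\eps$, \,$e_\alpha$, and
$c_{\alpha,j}$, for all $\alpha\in\Omega$ and $j\in J$.
 Here and in the list of arrows below, \emph{all the values on basis
vectors that are not mentioned are zero}.
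\begin{itemize}
\item For $T\in\cT\cup\{\varnothing\}$, the module $V_T$ has a basis
formed by a vector~$v_T$, vectors $w_\alpha$ for $\alpha\in\Omega$, and
vectors $u_{\alpha,j}$ for $(\alpha,j)\in T$.
 We put $e_\alpha(v_T)=e_\alpha(w_\alpha)=w_\alpha$.
 For $(\alpha,j)\in T$, we put
$c_{\alpha,j}(v_T)=c_{\alpha,j}(w_\alpha)=u_{\alpha,j}$ and
$\eps(u_{\alpha,j})=u_{\alpha,j}$.
\item For $(\alpha,j)\in\Omega\times J$, the module $B_{\alpha,j}$ has
a basis $b_{\alpha,j}$, $u_{\alpha,j}$.
 We put $e_\alpha(b_{\alpha,j})=b_{\alpha,j}$, \
$c_{\alpha,j}(b_{\alpha,j})=u_{\alpha,j}$, and
$\eps(u_{\alpha,j})=u_{\alpha,j}$.
\item For $\alpha\in\Omega$, the module $B_\alpha$ has one basis
vector~$b_\alpha$, and $e_\alpha(b_\alpha)=b_\alpha$.
\item The module $U$ has one basis vector~$u$, and $\eps(u)=u$.
\end{itemize}

 These modules are the vertices of~$\Gamma$.
 The arrows are the following linear maps, where $T\in\cT$, and
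$(\alpha,j)\in T$ whenever all the three indices are present:
\begin{align*}
 p_T&\colon V_T\rarrow V_\varnothing, &
 &v_T\mapsto v_\varnothing,\quad w_\beta\mapsto w_\beta
 \text{ for all }\beta; \\
 q_{T,\alpha,j}&\colon V_T\rarrow B_{\alpha,j}, &
 &v_T,\,w_\alpha\mapsto b_{\alpha,j},\quad
 u_{\alpha,j}\mapsto u_{\alpha,j}; \\
 r_{\alpha,j}&\colon B_{\alpha,j}\rarrow B_\alpha, &
 &b_{\alpha,j}\mapsto b_\alpha; \\
 \iota_{\alpha,j}&\colon U\rarrow B_{\alpha,j}, &
 &u\mapsto u_{\alpha,j}; \\
 d_{T,\alpha}&\colon V_T\rarrow V_T, &
 &v_T,\,w_\alpha\mapsto w_\alpha,\quad
 u_{\alpha,l}\mapsto u_{\alpha,l}\text{ for all }(\alpha,l)\in T; \\
 \iota_{T,\alpha,j}&\colon U\rarrow V_T, &
 &u\mapsto u_{\alpha,j}.
\end{align*}
 The arrows of the last two kinds are only there to reduce the number
of generators.

 Let $M$ be the tautological representation of~$\Gamma$, so that
$M(x)=x$ for every vertex~$x$.
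 Evaluating on the basis vectors, one sees that all the arrows commute
with $\eps$, \,$e_\alpha$, and~$c_{\alpha,j}$.
 Thus these operators are endomorphisms of~$M$.
 The endomorphisms $\eps$ and~$e_\alpha$ are pairwise orthogonal
idempotents, and
\begin{equation} \label{relations}
 c_{\alpha,j}=\eps\,c_{\alpha,j}\,e_\alpha.
\end{equation}
 For fixed $\alpha\in\Omega$ and $y\in M$, we have $c_{\alpha,j}(y)=0$
for all but finitely many~$j$, since the sets $T$ are row-finite.
 In other words, every row $(c_{\alpha,j})_{j\in J}$ converges to zero in
the finite topology, and defines a morphism $M\rarrow(\eps M)^{(J)}$.

 For a finite subset $D\subset\Omega$, put
$e_D=\sum_{\alpha\in D}e_\alpha$ and
$$
 P_D=(1-e_D)M\oplus(\eps M)^{(J)}.
$$
 This is a direct summand of a direct sum of $|J|$ copies of~$M$.
 For $D\subset D'$, define a morphism $P_D\rarrow P_{D'}$ by the rule
$$
 \bigl(y,\,(y_j)_{j\in J}\bigr)\longmapsto
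 \Bigl((1-e_{D'})y,\ \bigl(y_j+\textstyle\sum_{\alpha\in D'\setminus D}
 c_{\alpha,j}(y)\bigr)_{j\in J}\Bigr).
$$
 By~\eqref{relations}, one has $c_{\alpha,j}(1-e_{D'})=c_{\alpha,j}$ for
$\alpha\notin D'$.
 Hence these morphisms form a direct system.
 Notice that all the rows are sent into one and the same summand
$(\eps M)^{(J)}$; this resembles the summation map.
 Put
$$
 N=\varinjlim\nolimits_D P_D\,\in\,\varinjlim\Add M.
$$
 Let $\eta\colon M\rarrow N$ be the inclusion of the first summand into
$P_\varnothing$, followed by the canonical morphism
$P_\varnothing\rarrow N$.

\begin{lem} \label{limit-lemma}
\textup{(a)} $N(B_\alpha)=0$ for all $\alpha\in\Omega$. \par
\textup{(b)} $N(U)=U\oplus U^{(J)}$.
 If $\delta_j\in N(U)$ denotes the vector~$u$ in the $j$-th summand of\/
$U^{(J)}$, then $\eta(b_{\alpha,j})=\iota_{\alpha,j}(\delta_j)$ for all
$\alpha$ and~$j$. \par
\textup{(c)} The $k$-module $N(x)$ is free for every vertex~$x$.
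\end{lem}

\begin{proof}
 Part~(a): we have $P_D(B_\alpha)=0$ as soon as $\alpha\in D$.

 Part~(b): the operators $e_\alpha$ and~$c_{\alpha,j}$ vanish on $U$, so
the system $P_D(U)=U\oplus U^{(J)}$ is constant.
 The image of $(b_{\alpha,j},0)$ in $P_{\{\alpha\}}(B_{\alpha,j})$ has
only one nonzero component, namely, $u_{\alpha,j}$ in the $j$-th place.

 Part~(c): the free $k$-modules $\eps x\oplus(\eps x)^{(J)}\subset P_D(x)$
form a constant subsystem.
 The quotient system is $(1-e_D)(x/\eps x)$.
 Its direct limit is~$k$ for $x=V_T$ and zero for the other vertices.
\end{proof}

\Section{Infinite Direct Sums Are Indispensable} \label{main-secn}

 For an infinite cardinal~$\kappa$, let $\Add^{<\kappa}M$ denote
the class of all direct summands of the modules $M^{(\lambda)}$ with
$\lambda<\kappa$.
 In particular, $\Add^{<\omega}M=\add M$.

\begin{lem} \label{two-properties-lemma}
 Every representation $Y\in\varinjlim\Add M$ has the following
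properties. \par
\textup{(a)} If $T\in\cT$ and $y\in Y(V_T)$ is annihilated by~$p_T$,
then $q_{T,\alpha,j}(y)=0$ for all but finitely many pairs
$(\alpha,j)\in T$. \par
\textup{(b)} The maps $\iota_{\alpha,j}$ and~$r_{\alpha,j}$ form an exact
sequence
$$
 0\rarrow Y(U)\rarrow Y(B_{\alpha,j})\rarrow Y(B_\alpha).
$$
\end{lem}

\begin{proof}
 For $Y=M$, the kernel of~$p_T$ is spanned by the vectors
$u_{\alpha,j}$, and each of these survives under only one of the maps
$q_{T,\beta,l}$.
 This proves~(a) for~$M$, and (b)~is clear.
 Both the properties pass to direct sums and direct summands.
 Property~(b) passes to direct limits because these are exact.
 So does~(a), since an element of a direct limit annihilated by~$p_T$
comes from an element annihilated by~$p_T$ in some term of the system.
\end{proof}

\begin{thm} \label{main-theorem}
 Let $\kappa=|J|$.
 Then $N$ is not a direct summand of any representation from\/
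$\varinjlim\Add^{<\kappa}M$.
\end{thm}

\begin{proof}
 Let $X=\varinjlim_{i\in I}X_i$, where $X_i\in\Add^{<\kappa}M$, and let
$\xi_i\colon X_i\rarrow X$ be the canonical morphisms.
 Suppose that there are morphisms $\sigma\colon N\rarrow X$ and
$\pi\colon X\rarrow N$ with $\pi\sigma=\id_N$.

 First we approximate $\sigma\eta$ by a morphism passing through a term
of the system.
 Choose $i\in I$ and $z\in X_i(V_\varnothing)$ such that
$\xi_i(z)=\sigma\eta(v_\varnothing)$.
 Every element of $V_\varnothing$ is the image of~$v_\varnothing$ under
a linear combination of the endomorphisms $1$ and~$e_\alpha$ of~$M$.
 As $X_i$ is a direct summand of a direct sum of copies of $M$, it
follows that there is a morphism $f\colon M\rarrow X_i$ with
$f(v_\varnothing)=z$.
 Put
$$
 h=\sigma\eta-\xi_if\colon M\rarrow X,
$$
so that $h(v_\varnothing)=0$.

 Next we find a row on which the approximation is exact.
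 For any $T\in\cT$, we have $p_Th(v_T)=h(v_\varnothing)=0$.
 By Lemma~\ref{two-properties-lemma}(a), the element
$h(b_{\alpha,j})=q_{T,\alpha,j}h(v_T)$ vanishes for all but finitely
many $(\alpha,j)\in T$.
 Apply Lemma~\ref{zero-row-lemma} to the function
$(\alpha,j)\longmapsto h(b_{\alpha,j})$, with values in the underlying
group of the $A_\Gamma$-module~$X$.
 We obtain an index $\alpha\in\Omega$ such that
\begin{equation} \label{exact-row}
 \xi_if(b_{\alpha,j})=\sigma\eta(b_{\alpha,j})
 \qquad\text{for all }j\in J.
\end{equation}

 Applying $r_{\alpha,j}$ to any one of these equations and using
Lemma~\ref{limit-lemma}(a), we get
$\xi_if(b_\alpha)=\sigma\eta(b_\alpha)=0$.
 So, increasing~$i$ and composing~$f$ with the transition morphism, we
can assume that $f(b_\alpha)=0$.
 This does not change $\xi_if$, and \eqref{exact-row} remains valid.
 Now $r_{\alpha,j}f(b_{\alpha,j})=0$ for \emph{all} $j\in J$, with one
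and the same~$i$.
 By Lemma~\ref{two-properties-lemma}(b), there are elements
$z_j\in X_i(U)$ such that $f(b_{\alpha,j})=\iota_{\alpha,j}(z_j)$.

 Finally, we apply~$\pi$ to~\eqref{exact-row} and use
Lemma~\ref{limit-lemma}(b):
$$
 \iota_{\alpha,j}(\pi\xi_i(z_j))=\eta(b_{\alpha,j})
 =\iota_{\alpha,j}(\delta_j).
$$
 The map $\iota_{\alpha,j}$ is injective on $N(U)$ by
Lemma~\ref{two-properties-lemma}(b).
 Hence all the basis vectors~$\delta_j$ belong to the image of
$\pi\xi_i\colon X_i(U)\rarrow N(U)$.
 But the $k$-module $X_i(U)$ is generated by fewer than~$\kappa$
elements, and the image of each generator has finite support in
$U^{(J)}$.
 Fewer than~$\kappa$ finite sets cannot cover~$J$.
 This contradiction proves the theorem.
\end{proof}

 When $\Omega=\omega$, the sets $D=\{0,\dots,n\}$ are cofinal, and $N$ is
the direct limit of a sequence of direct summands of $M^{(\kappa)}$.
 Inserting the inclusions and the projections into this sequence, we
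present $N$ as the direct limit of a sequence of copies
of~$M^{(\kappa)}$.

\begin{cor} \label{main-cor}
\textup{(a)} For every infinite cardinal~$\kappa$, there exist a ring,
a module $M$ over it, and a sequence
$M^{(\kappa)}\rarrow M^{(\kappa)}\rarrow\dotsb$ whose direct limit is
not a direct summand of any module from\/ $\varinjlim\Add^{<\kappa}M$.
\par
\textup{(b)} There exist a ring, a countably generated module $M$ over
it, and a module in\/ $\varinjlim\Add M$ which is not a direct summand of
any module from\/ $\varinjlim\add M$.
\end{cor}

\begin{proof}
 For part~(a), use Example~\ref{sufficient-examples}(1) with
$\Omega=\omega$ and $|J|=\kappa$.
 For part~(b), use Example~\ref{sufficient-examples}(3).
 In this case $M$ is generated by the countably many vectors $u$
and~$v_T$, \,$T\in\cT$.
 Indeed, the arrows $d_{T,\alpha}$ and $\iota_{T,\alpha,j}$ produce
the remaining basis vectors of~$V_T$.
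 Since every pair $(\alpha,j)$ belongs to some $T\in\cT$, the modules
$V_\varnothing$, \,$B_{\alpha,j}$, and $B_\alpha$ are images of
the modules~$V_T$ under paths in~$\Gamma$.
\end{proof}

\begin{rem} \label{contra-remark}
 By the description in~\cite{PPT}, the module $N$ is the contratensor
product of $M$ with a direct limit of projective contramodules over
the topological ring $\End(M)$.
 The contratensor product preserves colimits and takes finitely
generated projective contramodules into $\add M$.
 So a direct limit of projective contramodules need not be a direct limit
of finitely generated projective ones.
 By Corollary~\ref{main-cor}(b), this happens even over a ring with
a countable base of neighborhoods of zero.
\end{rem}

\Section{Counterexamples over Familiar Rings} \label{rings-secn}

 The ring $A_\Gamma$ was made to order.
 In this section we get rid of it.

\begin{lem} \label{embedding-lemma}
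 Let\/ $\Gamma$ be a quiver with at most\/ $2^{\aleph_0}$ vertices and
arrows.
 Then there is a fully faithful, colimit-preserving functor\/ $\Phi$ from
the representations of\/ $\Gamma$ over~$k$ to the modules over the free
algebra $k\langle x,y\rangle$.
 As a $k$-module, $\Phi(Y)$ is a direct sum of copies of the components
of~$Y$, with countably many summands for each vertex and each arrow.
\end{lem}

\begin{proof}
 We first pass to the free algebra $k\langle z_1,z_2,\dotsc\rangle$.
 Let $\Delta$ be the disjoint union of the sets of vertices and arrows,
and let $\Delta_3$, $\Delta_4$,~\dots\ be subsets separating the points
of~$\Delta$.
 Put $Y'=\bigoplus_{d\in\Delta}Y_d$, where $Y_d=Y(d)$ for a vertex~$d$,
and $Y_a=Y(s)$ for an arrow $a\colon s\rarrow t$.
 Let $z_1$ take $Y_a$ identically to $Y_s$, let $z_2$ take $Y_a$ to $Y_t$
by the map~$a$, and let both vanish on the summands indexed by vertices.
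 For $m\ge3$, let $z_m$ be the projection onto
$\bigoplus_{d\in\Delta_m}Y_d$.

 The summand $Y_d$ consists of all the vectors fixed by~$z_m$ for
$d\in\Delta_m$ and annihilated by~$z_m$ for $d\notin\Delta_m$, where
$m\ge3$.
 So any homomorphism $g\colon Y'\rarrow Z'$ is a direct sum of maps
$g_d\colon Y_d\rarrow Z_d$.
 Commutation with~$z_1$ means that $g_a=g_s$.
 Commutation with~$z_2$ then means that $g_ta=ag_s$.
 Thus the functor $Y\longmapsto Y'$ is fully faithful.

 Now put $\Phi(Y)=\bigoplus_{m\ge0}Y't^m$, where $t$~is a formal
variable, and set $z_0=0$.
 Define
$$
 x(w)=0,\qquad x(wt^{m+1})=wt^m,\qquad
 y(wt^m)=wt^{m+1}+z_m(w)t^m
$$
for $w\in Y'$.
 A homomorphism $g\colon\Phi(Y)\rarrow\Phi(Z)$ restricts to a map
$g_0\colon Y'\rarrow Z'$ between the kernels of~$x$.
 Assume that $g(wt^m)=g_0(w)t^m$ for some~$m$ and all~$w$.
 Commutation with~$y$ gives
$$
 g(wt^{m+1})=g_0(w)t^{m+1}+(z_mg_0-g_0z_m)(w)t^m.
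$$
 The last term vanishes for $m=0$ because $z_0=0$, and for $m\ge1$
because $g$ commutes with~$x$.
 By induction, $g$~is induced by~$g_0$, and $g_0$~commutes with all~$z_m$.
 So $\Phi$ is fully faithful.
 It preserves colimits by construction.
\end{proof}

\begin{thm} \label{algebras-theorem}
 Let $k$ be a field, and let $A$ be either $k\langle x,y\rangle$ or
the path algebra of the quiver with two vertices and three parallel
arrows. \par
\textup{(a)} There are an $A$-module $M$ of dimension\/~$\aleph_1$ and
a module $N\in\varinjlim\Add M$ which is not a direct summand of any
module from\/ $\varinjlim\add M$. \par
\textup{(b)} There is also such a pair in which $M$ has dimension\/~$\fb$
and $N$ is the direct limit of a sequence of copies of~$M^{(\omega)}$.
\end{thm}

\begin{proof}
 Take the representations $M$ and $N$ arising from
Example~\ref{sufficient-examples}(3) in part~(a), and from
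Example~\ref{sufficient-examples}(2) in part~(b).
 The dimension of $M$ and the number of vertices and arrows of $\Gamma$
are equal to $\aleph_1$ and~$\fb$, respectively.
 So Lemma~\ref{embedding-lemma} applies.

 As $\Phi$ preserves colimits, we have
$\Phi(N)\in\varinjlim\Add\Phi(M)$, and sequences of copies of
$M^{(\omega)}$ go to sequences of copies of $\Phi(M)^{(\omega)}$.
 As $\Phi$ is fully faithful and idempotents split, every direct system
in $\add\Phi(M)$ comes from a direct system in $\add M$.
 Its limit is therefore $\Phi(X)$ with $X\in\varinjlim\add M$.
 If $\Phi(N)$ were a direct summand of $\Phi(X)$, then $N$ would be
a direct summand of $X$, contrary to Theorem~\ref{main-theorem}.

 For the second algebra, compose $\Phi$ with the functor taking
a $k\langle x,y\rangle$-module $W$ to the three maps
$1$, $x$, $y\colon W\rarrow W$.
 It is fully faithful and preserves colimits, too.
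\end{proof}

 For abelian groups, a partial embedding will suffice.
 Let $W$ be a $\boZ\langle x,y\rangle$-module whose additive group is
torsion-free.
 In $W\oplus W$, let $H_1$, $H_2$, $H_3$, $H_4$ be the graphs of
the endomorphisms $0$, $1$, $x$, $y$, and let $H_5=0\oplus W$.
 Fix five distinct primes $p_1$,~\dots,~$p_5$, and put
$$
 G(W)=(W\oplus W)+\sum\nolimits_{\nu=1}^5\boZ[1/p_\nu]H_\nu
 \,\subset\,\boQ W\oplus\boQ W,
$$
where $\boQ W=\boQ\ot_\boZ W$.
 The functor $G$ is faithful and commutes with direct sums and direct
limits of torsion-free modules.

\begin{lem} \label{groups-lemma}
 Let $W$ and $W'$ be $\boZ\langle x,y\rangle$-modules with torsion-free
additive groups. \par
\textup{(a)} If $g\colon W\rarrow W'$ is a homomorphism and $G(g)$ is
bijective, then $g$~is bijective. \par
\textup{(b)} If the additive group of\/ $W'$ is free, then every group
homomorphism $G(W)\rarrow G(W')$ has the form~$G(g)$.
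\end{lem}

\begin{proof}
 Denote the localization at a prime~$p$ by a subscript~$(p)$.
 The group $G(W)_{(p)}$ is equal to $W_{(p)}^2+\boQ H_\nu$ for $p=p_\nu$,
and to $W_{(p)}^2$ for the other primes.
 Define $\rho_\nu\colon(\boQ W)^2\rarrow\boQ W$ by
$\rho_\nu(w_1,w_2)=w_2-aw_1$ if $H_\nu$ is the graph of~$a$, and by
$\rho_5(w_1,w_2)=w_1$.
 The kernel of~$\rho_\nu$ is $\boQ H_\nu$, and $\rho_\nu$ takes
$G(W)_{(p_\nu)}$ into~$W_{(p_\nu)}$.

 If $w\in\boQ W$ and both $(w,0)$ and $(0,w)$ lie in $G(W)$, it follows
that $w\in W_{(p)}$ for every prime~$p$.
 Therefore,
\begin{equation} \label{recover}
 W=\{\,w\in\boQ W\mid (w,0),\,(0,w)\in G(W)\,\}.
\end{equation}
 In part~(a), the map $\boQ W\rarrow\boQ W'$ is bijective,
and \eqref{recover} shows that it takes $W$ onto~$W'$.

 In part~(b), extend the given homomorphism to a $\boQ$-linear
map~$\gamma$.
 The elements of $H_\nu$ are divisible by all powers of~$p_\nu$ in
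$G(W)$, while no nonzero element of $W'_{(p_\nu)}$ has this property.
 Hence $\rho_\nu\gamma(H_\nu)=0$, that is,
$\gamma(H_\nu)\subset\boQ H'_\nu$.
 For $\nu=1$, $2$,~$5$, this says that $\gamma=g\oplus g$ for a linear
map $g\colon\boQ W\rarrow\boQ W'$.
 For $\nu=3$,~$4$, it says that $g$ commutes with $x$ and~$y$.
 By~\eqref{recover}, we have $g(W)\subset W'$.
\end{proof}

\begin{thm} \label{groups-theorem}
\textup{(a)} There is a torsion-free abelian group $M$ of
cardinality\/~$\aleph_1$ such that\/
$\varinjlim\add M\ne\varinjlim\Add M$. \par
\textup{(b)} There are a torsion-free abelian group $M$ of
cardinality\/~$\fb$ and a sequence of copies of $M^{(\omega)}$ whose
direct limit does not belong to\/ $\varinjlim\add M$.
\end{thm}

\begin{proof}
 Repeat the proof of Theorem~\ref{algebras-theorem} with $k=\boZ$.
 We get $\boZ\langle x,y\rangle$-modules $M'$ and $N'$, with $M'$ of
the required cardinality, such that $N'$ is a direct limit of
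the required kind and $N'\notin\varinjlim\add M'$.
 Their additive groups are free, by Lemmas~\ref{limit-lemma}(c)
and~\ref{embedding-lemma}.
 Put $M=G(M')$.
 Then $G(N')$ is a direct limit of the required kind for~$M$.

 Suppose that $G(N')$ is the limit of a direct system in $\add M$.
 By Lemma~\ref{groups-lemma}(b) and the faithfulness of~$G$, this system
comes from a direct system $(X_i)$ in $\add M'$, and the canonical maps
to $G(N')$ come from compatible homomorphisms $X_i\rarrow N'$.
 The module $X=\varinjlim X_i$ is torsion-free, and $G$ takes
the homomorphism $X\rarrow N'$ to an isomorphism.
 By Lemma~\ref{groups-lemma}(a), we have $N'\simeq X\in\varinjlim\add M'$,
a contradiction.
\end{proof}

\Section{Sequences and the Bounding Number} \label{bounding-secn}

 We now turn to positive results.
 The next theorem shows that the cardinal~$\fb$ in
Theorems~\ref{algebras-theorem}(b) and~\ref{groups-theorem}(b) is
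the least possible.
 Below~$\fb$, the diagonal argument is not available, and
a straightforward truncation succeeds.

\begin{thm} \label{bounding-theorem}
 Let $M$ be a module with fewer than\/~$\fb$ generators over any ring.
 Then the direct limit of any sequence
$M^{(\omega)}\rarrow M^{(\omega)}\rarrow\dotsb$ is also the direct limit
of a sequence of finite direct sums of copies of~$M$.
\end{thm}

\begin{proof}
 Denote the sequence by $f_n\colon P_n\rarrow P_{n+1}$, \,$n\ge0$.
 Let $\pi_m$ be the idempotent endomorphism of $M^{(\omega)}$ projecting
onto the first~$m$ summands.
 Given $y\in P_l$, define subsets $Y_n(y)\subset P_n$ for $n\ge l$ by
$$
 Y_l(y)=\{\pi_m(y)\mid m\ge0\},\qquad
 Y_{n+1}(y)=\{\pi_mf_n(z)\mid z\in Y_n(y),\ m\ge0\}.
$$
 These sets are finite, because every element of $M^{(\omega)}$ has
finite support.
 For the same reason, $y\in Y_l(y)$ and $f_n(Y_n(y))\subset Y_{n+1}(y)$.
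 Choose a function $g_y\colon\omega\rarrow\omega$ such that
$Y_n(y)\subset\pi_{g_y(n)}P_n$ for all $n\ge l$.

 Since $\fb$ is uncountable, we can choose generators in all
the modules $P_l$, fewer than~$\fb$ in total.
 So there is a function~$g$ such that, for each of these generators~$y$,
one has $g_y(n)\le g(n)$ for all large~$n$.
 Put $P'_n=\pi_{g(n)}P_n\simeq M^{g(n)}$, and let
$f'_n\colon P'_n\rarrow P'_{n+1}$ be the restriction of
$\pi_{g(n+1)}f_n$.

 Let $K_n\subset P_n$ be the submodule of all elements whose images in
$P_{n'}$ under the original maps belong to $P'_{n'}$ for all $n'\ge n$.
 Then $K_n\subset P'_n$, and the maps $f_n$ and~$f'_n$ agree on $K_n$ and
take it into~$K_{n+1}$.
 Thus $(K_n)$ is a subsystem in both $(P_n,f_n)$ and $(P'_n,f'_n)$.

 For a generator $y\in P_l$, we have $Y_n(y)\subset K_n$ for large~$n$.
 The set $Y_n(y)$ contains the image of~$y$ in the first system and
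the image of $\pi_{g(l)}(y)$ in the second one.
 The elements $\pi_{g(l)}(y)$ generate~$P'_l$.
 Hence both the quotient systems $P_n/K_n$ and $P'_n/K_n$ have zero
direct limit, and
$\varinjlim P_n\simeq\varinjlim K_n\simeq\varinjlim P'_n$.
\end{proof}

\Section{Countable Modules} \label{countable-secn}

 For arbitrary direct systems, truncation is not enough, and we
construct a flat module over the endomorphism ring instead.
 The argument is an approximate version of the equational criterion of
flatness (cf.~\cite{Laz}), iterated transfinitely.

 Let $S$ be a topological ring in which left ideals
$I_1\supset I_2\supset\dotsb$ form a base of neighborhoods of zero.
 A left $S$-module is \emph{discrete} if each of its elements is
annihilated by some~$I_m$.
 The modules $S/I_m$ are discrete, and every discrete module is
a quotient of a direct sum of such modules.

\begin{prop} \label{flat-prop}
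 Assume that all the modules $S/I_m$ are countable.
 Let\/ $\Theta$ be an exact functor from discrete left $S$-modules to
abelian groups which preserves direct sums.
 Then there are a flat right $S$-module $F$ and a natural isomorphism
$F\ot_SL\simeq\Theta(L)$ for discrete modules~$L$.
\end{prop}

 The proof requires some preparation.
 Notice that $\Theta$ preserves all colimits.
 Let $H$ be the group of natural transformations~$\lambda$ from
the forgetful functor to~$\Theta$.
 It is a right $S$-module under the rule $(\lambda s)(y)=\lambda(sy)$.
 Evaluation at the cosets $1+I_m$ gives an isomorphism
\begin{equation} \label{H-is-limit}
 H\simeq\varprojlim\nolimits_m\Theta(S/I_m).
\end{equation}
 Indeed, a compatible family $(\tau_m)$ corresponds to
the transformation whose value at $y\in L$ is the image of~$\tau_m$ under
the map induced by $S/I_m\rarrow L$, \,$1+I_m\mapsto y$, for large~$m$.
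 We write $\lambda\equiv_m\lambda'$ if $\lambda$ and~$\lambda'$ agree
at $1+I_m$.
 In this case they agree at all the elements annihilated by~$I_m$.

 The transition maps in~\eqref{H-is-limit} are surjective.
 Hence the natural map $H\ot_SL\rarrow\Theta(L)$ is surjective for
$L=S/I_m$, and consequently for all discrete~$L$.

 By a \emph{partial model} we will mean a flat right $S$-module $F$
together with a homomorphism $\mu\colon F\rarrow H$ such that the induced
map $F\ot_SL\rarrow\Theta(L)$ is injective for every discrete~$L$.
 We then view $F\ot_SL$ as a subgroup in $\Theta(L)$.
 A morphism of partial models is a homomorphism commuting with the maps
to~$H$.

\begin{lem} \label{approximation-lemma}
 Let $(F,\mu)$ be a partial model and $L$ be a discrete module.
 Let $\lambda_1$,~\dots, $\lambda_r\in H$ and $y_1$,~\dots, $y_r\in L$
satisfy\/ $\sum_i\lambda_i(y_i)\in F\ot_SL$.
 Then for every~$m$ there are finitely many elements
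$\lambda'_l\in H$, \,$a_{li}\in S$, and $f_i\in F$ such that
$$
 \sum\nolimits_ia_{li}y_i=0\ \text{ for all }l,\qquad
 \lambda_i\equiv_m\sum\nolimits_l\lambda'_la_{li}+\mu(f_i)
 \ \text{ for all }i.
$$
\end{lem}

\begin{proof}
 Increasing~$m$, we can assume that $I_my_i=0$ for all~$i$.
 Let $K$ be the kernel of the map $(S/I_m)^r\rarrow L$ defined by
the elements~$y_i$.
 The functor $\overline\Theta(-)=\Theta(-)/(F\ot_S{-})$ is exact, being
the cokernel of a monomorphism of exact functors.

 The element $\tau=(\lambda_i(1+I_m))_i\in\Theta((S/I_m)^r)$ goes to zero
in $\overline\Theta(L)$.
 So its class comes from $\overline\Theta(K)$.
 The map $H\ot_SK\rarrow\overline\Theta(K)$ is surjective.
 Therefore, $\tau$~is congruent modulo $F\ot_S(S/I_m)^r$ to a finite sum
$\sum_l\lambda'_l(z_l)$ with $z_l\in K$.
 Write $z_l=(a_{li}+I_m)_i$, and write the difference as
$(f_i\ot(1+I_m))_i$.
 The first of the desired equations says that $z_l\in K$, and the second
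one is obtained by comparing the components.
\end{proof}

\begin{lem} \label{extension-lemma}
 Assume that all the modules $S/I_m$ are countable.
 Let $(F,\mu)$ be a partial model and $\tau\in\Theta(S/I_{m_0})$.
 Then there is a morphism of partial models $(F,\mu)\rarrow(F',\mu')$
such that $\tau\in F'\ot_SS/I_{m_0}$.
\end{lem}

\begin{proof}
 Let $\cC$ be the set of all quotients of the modules $(S/I_m)^r$ by
finitely generated submodules.
 This is a countable set of countable modules.
 Every finitely generated discrete module is a direct limit of modules
from~$\cC$.
 So it suffices to check the injectivity condition in the definition of
a partial model for $L\in\cC$.

 We will construct modules $E_n=F\oplus S^{r_n}$, homomorphisms
$E_n\rarrow E_{n+1}$ identical on $F$, and homomorphisms
$\mu_n\colon E_n\rarrow H$ extending~$\mu$.
 The latter will commute with the transition maps only approximately.
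 For $\xi\in E_d\ot_SL$ and $n\ge d$, let $\xi^{(n)}$ be the image
of~$\xi$ in $E_n\ot_SL$, and let $\mu_n(\xi)\in\Theta(L)$ be the value
of~$\mu_n$ at~$\xi^{(n)}$.

 We have $E_n\ot_SL=(F\ot_SL)\oplus L^{r_n}$.
 The elements of $L^{r_n}$, for $L\in\cC$, will be called the \emph{test
elements of stage~$n$}.
 There are countably many of them at each stage.
 So in the course of the construction we can list the test elements as
$\theta_0$, $\theta_1$,~\dots, in such a way that $\theta_n$ has
stage~$\le n$ and every test element occurs infinitely often.
 We start with $r_0=1$, let $\mu_0$ take the free generator to
an element $\lambda\in H$ with $\lambda(1+I_{m_0})=\tau$, and put
$\theta_0=1+I_{m_0}$.

 Suppose that $E_n$ and~$\mu_n$ have been constructed, and let
$L\in\cC$ be the module to which $\theta_n$ relates.
 If $\mu_n(\theta_n)\notin F\ot_SL$, put $E_{n+1}=E_n$ and
$\mu_{n+1}=\mu_n$, with the identity as the transition map.
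 Otherwise, let $(y_i)$ be the component of $\theta_n^{(n)}$ in
$L^{r_n}$, and let $\lambda_i$ be the values of~$\mu_n$ at the basis
vectors $s_i\in S^{r_n}$.
 Choose~$m$ such that $I_m$ annihilates all the coordinates of
the $S^{r_n}$-components of $\theta_0^{(n)}$,~\dots, $\theta_n^{(n)}$,
and apply Lemma~\ref{approximation-lemma}.
 Let $S^{r_{n+1}}$ have a basis $(s'_l)$, put
$\mu_{n+1}(s'_l)=\lambda'_l$, and define the transition map by
$s_i\longmapsto\sum_ls'_la_{li}+f_i$.
 The two equations of the lemma imply that
\begin{equation} \label{step-result}
 \theta_n^{(n+1)}\in F\ot_SL
 \qquad\text{and}\qquad
 \mu_{n+1}(\theta_d)=\mu_n(\theta_d)\ \text{ for all }d\le n.
\end{equation}
 The second of these assertions holds in the first case as well.

 The module $F'=\varinjlim E_n$ is flat.
 By~\eqref{step-result}, the sequence $\mu_n(\xi)$ is eventually constant
for every $\xi\in E_d\ot_SL$ with $L\in\cC$.
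 Take $L=S/I_m$ and use~\eqref{H-is-limit}.
 We see that for every $x\in E_d$ there is a unique $\mu'(x)\in H$ whose
value at any element~$y$ of any discrete module is the eventual value of
$\mu_n(x\ot y)$.
 This defines a homomorphism of right $S$-modules
$\mu'\colon F'\rarrow H$ extending~$\mu$.
 We have $\mu'(\theta_0)=\mu_0(\theta_0)=\tau$.

 It remains to check injectivity.
 Let $L\in\cC$, and let an element of $F'\ot_SL$ annihilated by~$\mu'$ be
represented by $\xi=\xi'+\theta\in E_d\ot_SL$, where $\xi'\in F\ot_SL$
and $\theta$~is a test element.
 Then $\mu_n(\theta)=-\xi'\in F\ot_SL$ for all large~$n$.
 Choose such an~$n$ with $\theta_n=\theta$.
 By~\eqref{step-result}, we have $\xi^{(n+1)}\in F\ot_SL$.
 On this subgroup, $\mu'$~acts as the injective map induced by~$\mu$.
 Hence $\xi^{(n+1)}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat-prop}]
 The zero module is a partial model, and any direct limit of partial
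models is a partial model.
 Well-order the disjoint union of the groups $\Theta(S/I_m)$, and apply
Lemma~\ref{extension-lemma} to its elements one after another, passing to
direct limits at the limit steps.
 We arrive at a partial model $F$ for which the map
$F\ot_SL\rarrow\Theta(L)$ is surjective for all $L=S/I_m$.
 Both the functors preserve direct sums and epimorphisms, so this map is
surjective for all discrete~$L$.
\end{proof}

\begin{thm} \label{countable-theorem}
 Let $M$ be a countably generated left module over a ring $A$, and put
$S=\End_A(M)$.
 Assume that the set $Sw$ is countable for every $w\in M$.
 Then\/ $\varinjlim\add M=\varinjlim\Add M$.
 In particular, this equality holds for every countable module~$M$.
\end{thm}

\begin{proof}
 Let $w_1$, $w_2$,~\dots\ generate $M$, and let $I_m\subset S$ be
the annihilator of $w_1$,~\dots,~$w_m$.
 These left ideals form a base of the finite topology of~$S$.
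 The $S$-module $M$ is discrete, and the module
$S/I_m\subset Sw_1\oplus\dots\oplus Sw_m$ is countable.

 A morphism $g\colon M^{(X)}\rarrow M^{(Y)}$ is a matrix $(g_{yx})$ over
$S$ such that, for fixed $x$ and~$m$, one has $g_{yx}\in I_m$ for
all~$y$ outside a finite set~$Y_0$.
 So the same matrix defines a map $L^{(X)}\rarrow L^{(Y)}$, natural in
a discrete $S$-module~$L$.
 This is compatible with the compositions.
 Indeed, for $g'\colon M^{(Y)}\rarrow M^{(Z)}$, evaluation at
$w_1$,~\dots,~$w_m$ shows that
$(g'g)_{zx}-\sum_{y\in Y_0}g'_{zy}g_{yx}\in I_m$.
 Passing to the images of idempotents, we assign to every $P\in\Add M$,
functorially in~$P$, an exact functor $\Theta_P$ on discrete modules
which preserves direct sums.
 We have $\Theta_P(M)\simeq P$, where $A$ acts on $\Theta_P(M)$ through
its action on $M$ by $S$-module endomorphisms.

 Let $N=\varinjlim P_i$ with $P_i\in\Add M$.
 The functor $\Theta=\varinjlim\Theta_{P_i}$ is exact and preserves
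direct sums, and $\Theta(M)\simeq N$.
 By Proposition~\ref{flat-prop}, there is a flat right $S$-module $F$
with $N\simeq F\ot_SM$.
 This isomorphism is $A$-linear by naturality.
 By the Govorov--Lazard theorem~\cite{Gov,Laz}, \,$F$ is a direct limit
of finitely generated free modules $S^r$.
 Hence $N$ is a direct limit of the modules $S^r\ot_SM=M^r$.
\end{proof}

\begin{qst}
 Let $A$ be an algebra over an uncountable field and $M$ be an $A$-module
of countable dimension.
 Does the equality~\eqref{main-equality} hold?
 Our counterexamples have uncountable dimension, while the proof of
Lemma~\ref{extension-lemma} counts elements rather than dimensions.
\end{qst}

\begin{conc} \label{final-conclusion}
 The classes $\varinjlim\add M$ and $\varinjlim\Add M$ coincide for all
countable modules~$M$ (Theorem~\ref{countable-theorem}).
 They differ for some modules of cardinality~$\aleph_1$, including
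abelian groups (Theorem~\ref{groups-theorem}(a)), and for some countably
generated modules.
 Closing the smaller class under direct summands does not restore
the equality, and neither does any fixed bound on the number of copies
of $M$ (Corollary~\ref{main-cor} and Theorem~\ref{algebras-theorem}).

 The least number of generators of a module $M$ for which a sequence of
copies of $M^{(\omega)}$ can have its direct limit outside of
$\varinjlim\add M$ is~$\fb$ (Theorems~\ref{groups-theorem}(b)
and~\ref{bounding-theorem}).
 In particular, the existence of such a module with $\aleph_1$~generators
is independent of ZFC\@.
\end{conc}

\bigskip
\end{document}
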